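\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\EE}[1]{{\mathbb{E}}\left[ #1 \right]}
\newcommand{\K}{^{(K)}}

\title{Resource Allocation for Downlink Cellular OFDMA Systems:
A Short Proof of the Asymptotic Power Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a pair of papers, Ksairi, Bianchi, Ciblat and Hachem studied the minimum
power needed by two interfering OFDMA base stations when one part of the band is
reused and the rest is protected. The main theorem of their Part~II states that
this power converges as the number of users grows, and describes the limit by
four equations per cell. Its proof follows the optimal allocation of Part~I to
the limit, and leaves out several steps.

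We give a short and complete proof which needs no description of the optimal
allocation. A single inequality, summed over the users, gives a lower bound. An
explicit allocation gives a matching upper bound, and shows at the same time that
the simplified algorithm of Part~II is asymptotically optimal. The original
statement overlooks two degenerate cases: a cell may abandon the reused band, and
the pivot-distance is not unique if it falls in a region without users. Our
statement covers both, and we prove that both occur.
\end{abstract}

\begin{IEEEkeywords}
OFDMA, Fractional Frequency Reuse, Asymptotic Analysis, Weak Duality.
\end{IEEEkeywords}

\section{Introduction}

In~\cite{partI}, Ksairi, Bianchi, Ciblat and Hachem solved a nonconvex power
minimization problem for two adjacent linear OFDMA cells. At the optimum, each
base station serves its near users in the reused band and its far users in a
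protected band, with a pivot-user in between. In~\cite{partII}, they let the
number $K$ of users tend to infinity. Theorem~1 of that paper gives the limit of
the minimum power. Their choice of a fixed pivot-distance and of a reuse factor
both rest on it.

The proof in~\cite{partII} starts from the Karush--Kuhn--Tucker description of
the optimum for finite $K$, which is the main result of~\cite{partI}. It follows
the parameters of this description along subsequences, calls on a uniqueness
result of Gault, Hachem and Ciblat~\cite{gault}, and compares accumulation points
by means of an auxiliary fixed-pivot policy. Three steps are left without a
complete proof: the convergence of the parameters of the reused band, the
convergence of the auxiliary policy, and the uniqueness assertion of the theorem.
The extension to planar networks in~\cite{twoD} also proceeds from the structure
of a finite optimum. We know of no proof by another route.

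In this paper, we never determine the optimum for finite $K$. From a sequence of
allocations we retain only the power that each base station spends in each band.
The intermediate value theorem turns the limits of these four numbers into a
pivot-distance for each cell. We then check that the resulting fixed-pivot policy
is no more expensive than the given allocations, and that it can be realized for
all large $K$. No optimality condition, convergence of multipliers or fixed point
theorem is needed, and no result of~\cite{partI,partII,twoD,gault} is used.

Several ingredients are borrowed. The formulas for the power and the bandwidth of
a user come from~\cite{gault,partI}. Treating the interference produced by a cell
as a budget with multiplier $\xi$ is the idea of~\cite{partI}, and the comparison
with a fixed-pivot policy appears in~\cite{partII}. Our lower bound is Lagrangian
weak duality, in the manner of Everett~\cite{everett}. Our upper bound uses the
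scalability of interference, as in Yates~\cite{yates}. Finally, we need the
ergodic capacity to be log-concave in the logarithm of the signal to noise ratio
(SNR). Properties of this kind are usually drawn from the Pr\'ekopa--Leindler
inequality, see~\cite{conti}; here a direct computation suffices.

Section~\ref{sec:model} fixes the model and the asymptotic regime.
Section~\ref{sec:main} states the theorem and its consequence for the simplified
algorithm. Section~\ref{sec:degenerate} discusses the two cases in which the
statement of~\cite{partII} has to be corrected. The whole proof of the theorem is
in Appendix~\ref{app:main}. Appendix~\ref{app:degenerate} concerns only the
degenerate cases.

\section{System Model and Basic Assumptions}\label{sec:model}

\subsection{System Model}

The model is that of~\cite{partI,partII}. Cell $c\in\{A,B\}$ has $K^c$ users, and
$\bar c$ denotes the other cell. User $k$ lies at distance
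$x_k\in X=[\epsilon,D]$ from its base station and asks for $R_k$ nats/s/Hz. Each
cell has access to the reused band ($i=1$) and to its own protected band ($i=2$).
Their relative widths are
\[
\alpha_1=\alpha,\qquad \alpha_2=\frac{1-\alpha}{2},\qquad 0<\alpha<1 .
\]
When the other base station spends power $Q$ in the reused band, the gain to
noise ratios in the two bands are
\[
g_1(x,Q)=\frac{\rho(x)}{\tilde\rho(x)Q+\sigma^2},\qquad g_2(x)=g_1(x,0).
\]
The path gains $\rho$ and $\tilde\rho$ are continuous and positive on $X$. The
useful gain $\rho$ is nonincreasing and the interfering gain $\tilde\rho$ is
nondecreasing. The ergodic capacity at SNR $u$ is
$\varphi(u)=\EE{\log(1+uZ)}$, where $Z$ is a standard exponential variable.

\subsection{Joint Resource Allocation}

An allocation gives user $k$ a share $\gamma_{k,i}\ge0$ of band $i$ and a power
$P_{k,i}\ge0$ on that share. Put $Q_i^{c,(K)}=\sum_k\gamma_{k,i}P_{k,i}$, the sum
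being over Cell~$c$. The allocation is feasible if, in each cell $c$,
\begin{equation}\label{eq:feasible}
\sum_k\gamma_{k,i}\le\alpha_i,\qquad
R_k\le\gamma_{k,1}\,\varphi\big(g_1(x_k,Q_1^{\bar c,(K)})P_{k,1}\big)
+\gamma_{k,2}\,\varphi\big(g_2(x_k)P_{k,2}\big)
\end{equation}
for all $i$ and $k$. Let $Q_T\K$ be the infimum of $\sum_{c,i}Q_i^{c,(K)}$ over
feasible allocations. Requiring $\sum_k\gamma_{k,i}=\alpha_i$, as
in~\cite{partII}, gives the same value. Indeed, $\varphi$ is concave, so spreading
a given power over a larger share does not lower the rate.

\subsection{Asymptotic Regime}

Let $\mathsf B$ be the bandwidth in Hz, $r_k=\mathsf B R_k\le r_{\max}$, and
$K=K^A+K^B$.

\begin{assumption}[\cite{partII}]\label{ass:regime}
As $K\to\infty$, $K/\mathsf B\to t>0$ and $K^A/K\to1/2$. The empirical
distribution of the pairs $(r_k,x_k)$ of Cell~$c$ converges weakly to a product
$\zeta^c\times\lambda^c$, where $\lambda^c$ is absolutely continuous.
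\end{assumption}

Put $\bar r^c=\frac t2\int r\,d\zeta^c(r)$ and $\mu^c=\bar r^c\lambda^c$. Each
cell is supposed to carry some traffic, \emph{i.e.,} $\bar r^c>0$. For $\psi$
continuous on $X$ and $I$ an interval, the function $r\psi(x)\mathbf 1_I(x)$ is
bounded and is continuous almost everywhere for the limit distribution. Hence, in
Cell~$c$,
\begin{equation}\label{eq:weak}
\sum_{k:\,x_k\in I}R_k\,\psi(x_k)\longrightarrow\int_I\psi\,d\mu^c .
\end{equation}
We use the assumption only through~\eqref{eq:weak} and the fact that $\mu^c$ has
no atoms.

\section{Asymptotic Performance}\label{sec:main}

\subsection{The Optimal Resource Allocation}

Following~\cite{partII}, set $f(u)=\varphi(u)/\varphi'(u)-u$, which is an
increasing bijection of $\mathbb R_+$ (see Appendix~\ref{app:main}). Set
$C=\varphi\circ f^{-1}$, $F=\varphi'\circ f^{-1}$ and
\[
{\cal F}(x,\beta,Q,\xi)=\frac{f^{-1}(y)}{g_1(x,Q)\,C(y)},\qquad
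{\cal G}(x,\beta,Q,\xi)=\frac1{C(y)},\qquad
\text{where } y=\frac{g_1(x,Q)\,\beta}{1+\xi}.
\]
Given $Q_1^A,Q_1^B\ge0$, consider the following system in the unknowns $d^c\in X$,
$\beta_1^c,\beta_2^c>0$ and $\xi^c>-1$:
\begin{gather}
\int_\epsilon^{d^c}{\cal G}(x,\beta_1^c,Q_1^{\bar c},\xi^c)\,d\mu^c(x)=\alpha,
\label{eq:a}\\
\int_{d^c}^D{\cal G}(x,\beta_2^c,0,0)\,d\mu^c(x)=\frac{1-\alpha}2,
\label{eq:b}\\
\frac{g_1(d^c,Q_1^{\bar c})}{1+\xi^c}\,
F\!\left(\frac{g_1(d^c,Q_1^{\bar c})}{1+\xi^c}\beta_1^c\right)
=g_2(d^c)\,F\big(g_2(d^c)\beta_2^c\big),
\label{eq:c}\\
\int_\epsilon^{d^c}{\cal F}(x,\beta_1^c,Q_1^{\bar c},\xi^c)\,d\mu^c(x)=Q_1^c .
\label{eq:d}
\end{gather}
We call Cell~$c$ \emph{active} if \eqref{eq:a}--\eqref{eq:d} hold. We call it
\emph{silent} if $d^c=\epsilon$, $Q_1^c=0$ and \eqref{eq:b} holds; $\beta_1^c$ and
$\xi^c$ then play no role. A \emph{configuration} is a choice of
$(Q_1^c,d^c,\beta_1^c,\beta_2^c,\xi^c)_{c=A,B}$ in which each cell is active or
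silent. Its power is
\begin{equation}\label{eq:power}
\sum_{c=A,B}\left(
\int_\epsilon^{d^c}{\cal F}(x,\beta_1^c,Q_1^{\bar c},\xi^c)\,d\mu^c(x)
+\int_{d^c}^D{\cal F}(x,\beta_2^c,0,0)\,d\mu^c(x)\right).
\end{equation}

\begin{theo}\label{the:main}
Let Assumption~\ref{ass:regime} hold.

\noindent{\bf(A)} $Q_T\K$ converges to a finite limit $Q_T$. This limit is the
power~\eqref{eq:power} of a configuration in which $\xi^c\ge0$ for each active
cell. No configuration has a smaller power.

\noindent{\bf(B)} Fix $c$ and arbitrary values of $Q_1^A,Q_1^B$. All solutions of
\eqref{eq:a}--\eqref{eq:d} have the same values of $\lambda^c([\epsilon,d^c])$,
$\beta_1^c/(1+\xi^c)$ and $\beta_2^c$, and two solutions with the same $d^c$
coincide. In particular, there is at most one solution if the support of
$\lambda^c$ is an interval.
\end{theo}

\noindent{\bf Comments}
\begin{enumerate}
\item This is Theorem~1 of~\cite{partII}, with the added information that $Q_T$
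is the least value of~\eqref{eq:power}. The original wording mentions neither
silent cells nor the support of $\lambda^c$. Section~\ref{sec:degenerate} shows
that it is false without these two qualifications.
\item The idea of the proof is to read $\beta_i^c$ as a price for bandwidth and
$\xi^c$ as a surcharge on power in the reused band. One nat then has a price in
each band, and \eqref{eq:c} says that the two prices agree at $d^c$. The reused
band turns out to be the cheaper one before $d^c$, and the protected band after
$d^c$. Every allocation pays at least the cheaper price for each nat, and the
fixed-pivot policy pays exactly that price.
\end{enumerate}

\subsection{The Simplified Algorithm}

Let $Q\K(d^A,d^B)$ be the infimum of the total power over feasible allocations
which serve the users of Cell~$c$ with $x_k<d^c$ in band~1 only, and the others in
band~2 only. This is the problem solved by the simplified algorithm
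of~\cite{partII}. The next result is stated there without a detailed proof. It
comes out of Appendix~\ref{app:main} at no extra cost.

\begin{prop}\label{prop:simplified}
Let $d^A,d^B$ be the pivot-distances of a configuration of power $Q_T$. Then the
restricted problem is feasible for all large $K$, and $Q\K(d^A,d^B)\to Q_T$.
\end{prop}

\section{On the Degenerate Cases}\label{sec:degenerate}

We first give conditions under which both cells are active, so that
Theorem~\ref{the:main}(A) takes exactly the form given in~\cite{partII}. Let
$x_0^c$ be the leftmost point of the support of $\lambda^c$, and let $\beta_*^c$
solve~\eqref{eq:b} with $d^c=\epsilon$. Put
$Q_0=\sum_c\alpha_2\,\varphi^{-1}(\bar r^c/\alpha_2)/g_2(D)$.

\begin{prop}\label{prop:active}
A configuration of power $Q_T$ has at most one silent cell. The configuration in
Theorem~\ref{the:main}(A) can be taken with two active cells in each of the
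following cases:
\begin{enumerate}
\item[(i)] some sequence of optimal allocations satisfies
$\limsup_K\min_c Q_1^{c,(K)}>0$;
\item[(ii)] $1/F\big(g_2(x_0^c)\beta_*^c\big)>(1+\tilde\rho(D)Q_0/\sigma^2)^2$ for
$c=A,B$.
\end{enumerate}
\end{prop}

Consider for instance users spread uniformly on $[\epsilon,D]$, with a power law
path loss. As $\epsilon\to0$, the right side of (ii) is constant, $\beta_*^c$
stays away from zero, and $g_2(\epsilon)\to\infty$. Since $F$ vanishes at
infinity, (ii) holds for all small $\epsilon$. The support is an interval as well,
so the original statement holds word for word in this setting. In general it does
not.

\begin{prop}\label{prop:counter}
(i) Fix all the data except $\bar r^B$. If $\bar r^B$ is large enough, Cell~$A$ is
silent in every configuration of power $Q_T$.

(ii) For some absolutely continuous $\lambda^c$ and some $Q_1^A,Q_1^B$, the system
\eqref{eq:a}--\eqref{eq:d} has infinitely many solutions with $\xi^c>0$.
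\end{prop}

\section{Conclusions}

The limit of the minimum power can be found without solving the allocation problem
for any finite number of users. Two matching bounds give the convergence, the
limit equations and the asymptotic optimality of a fixed pivot-distance together.
They also show when the limit equations must be amended: a heavily loaded cell can
drive its neighbor out of the reused band.

\appendices

\section{Proof of Theorem~\ref{the:main} and
Proposition~\ref{prop:simplified}}\label{app:main}

\subsection{The price of one nat}

The function $\varphi$ is strictly concave and increases from $0$ to $\infty$,
with $\varphi'(0)=1$ and $\varphi'(\infty)=0$. Its elasticity
$\omega(u)=u\varphi'(u)/\varphi(u)$ therefore lies in $(0,1)$. Since
$\mathbb P(uZ>z)=e^{-z/u}$,
\[
\varphi(u)=\int_0^\infty\frac{e^{-z/u}}{1+z}\,dz,\qquad
u\varphi'(u)=\EE{\frac{uZ}{1+uZ}}=\int_0^\infty\frac{e^{-z/u}}{(1+z)^2}\,dz .
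\]
Thus $\omega(u)=\EE{1/(1+Y)}$, where $Y$ has density proportional to
$e^{-z/u}/(1+z)$. Differentiating gives
$\omega'(u)=u^{-2}\,\mathrm{Cov}\big(Y,1/(1+Y)\big)\le0$. In particular,
$f(u)=u\,(1/\omega(u)-1)$ is an increasing bijection of $\mathbb R_+$.

Let $h=1/F$, which increases strictly from $h(0)=1$ to $\infty$. For $g,b>0$ and
$u=f^{-1}(gb)$, define
\[
p(g,b)=\frac{u}{g\,\varphi(u)},\qquad s(g,b)=\frac1{\varphi(u)},\qquad
\pi(g,b)=\frac{h(gb)}g .
\]
These are the power, the bandwidth and the price of one nat. The functions
${\cal F}$ and ${\cal G}$ are $p$ and $s$ evaluated at $g=g_1(x,Q)$,
$b=\beta/(1+\xi)$. As $b$ grows, $s$ decreases strictly from $\infty$ to $0$ and
$p$ increases. We extend $p$ and $\pi$ continuously by $p(g,0)=\pi(g,0)=1/g$.

\begin{lemma}\label{lem:price}
(i) For $b\ge0$, $\pi(g,b)=\inf_{P>0}(P+b)/\varphi(gP)$. In particular, $\pi$ is
nonincreasing in $g$. For $b>0$, $\pi=p+bs$.

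(ii) The ratio $h(\theta y)/h(y)$ is nonincreasing in $y\ge0$ if $0<\theta\le1$,
and nondecreasing if $\theta\ge1$.
\end{lemma}

\begin{proof}
(i) Let $b>0$ and $u=gP$. The derivative of $(u+gb)/\varphi(u)$ has the sign of
$f(u)-gb$. The minimum is therefore reached at $u=f^{-1}(gb)$, where it equals
$1/\varphi'(u)=h(gb)$. For $b=0$, use $\inf_u u/\varphi(u)=1$.

(ii) Differentiate $h(f(u))=1/\varphi'(u)$, using
$f'=-\varphi\varphi''/\varphi'^2>0$. This gives $h'(y)=1/\varphi(u)$ at $y=f(u)$.
Hence $yh'(y)/h(y)=1-\omega(u)$ is nondecreasing in $y$. So $\log h$ is a convex
function of $\log y$, which is the claim.
\end{proof}

\subsection{One cell: proof of Part (B)}\label{app:one}

Fix a cell and drop the index $c$. Fix an interference level $\bar q\ge0$ and
write $g_1(x)=g_1(x,\bar q)$. For $d\in X$, let $I_1(d)=[\epsilon,d)$ and
$I_2(d)=[d,D]$. Let $b_i(d)$ be the unique root $b>0$ of
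\begin{equation}\label{eq:band}
\int_{I_i(d)}s(g_i(x),b)\,d\mu(x)=\alpha_i ,
\end{equation}
with $b_i(d)=0$ if $\mu(I_i(d))=0$. For fixed $b>0$, the left side
of~\eqref{eq:band} is continuous in $d$. It is larger than $\alpha_i$ exactly when
$b_i(d)>b$, and smaller exactly when $b_i(d)<b$. Hence $b_i$ is continuous on $X$.
So are the functions $W_i$ and $\xi$ defined by
\[
W_i(d)=\int_{I_i(d)}p(g_i(x),b_i(d))\,d\mu(x),\qquad
1+\xi(d)=\frac{\pi(g_2(d),b_2(d))}{\pi(g_1(d),b_1(d))}.
\]
From $\pi=p+bs$ (or trivially, if $b_i(d)=0$) we get
\begin{equation}\label{eq:total}
\int_{I_i(d)}\pi(g_i(x),b_i(d))\,d\mu(x)=W_i(d)+\alpha_ib_i(d).
\end{equation}
With $\bar q=Q_1^{\bar c}$, the system \eqref{eq:a}--\eqref{eq:d} now reads
\begin{equation}\label{eq:system}
\frac{\beta_1}{1+\xi}=b_1(d)>0,\qquad\beta_2=b_2(d)>0,\qquad\xi=\xi(d),\qquad
W_1(d)=Q_1^c .
\end{equation}

If $\mu(I_1(d))<\mu(I_1(d'))$, then $b_1(d)\le b_1(d')$ by~\eqref{eq:band}, and so
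$W_1(d)<W_1(d')$. The last equation of~\eqref{eq:system} thus determines
$\mu(I_1(d))$. This fixes both intervals up to null sets, and hence fixes $b_1(d)$
and $b_2(d)$. Given $d$, all the other unknowns are read from~\eqref{eq:system}.
Finally, $0<\lambda([\epsilon,d])<1$, so this number determines $d$ when the
support of $\lambda$ is an interval. Part~(B) is proved.

\subsection{Lower bound}

We keep the notation of the previous subsection.

\begin{lemma}\label{lem:lower}
Along a subsequence of $K$, consider allocations in one cell which
satisfy~\eqref{eq:feasible} under an interference $\bar q_K\to\bar q$. Suppose
that their powers in the two bands tend to $q_1$ and $q_2$. Then there is $d\in X$
such that
\[
W_1(d)\le q_1,\qquad W_1(d)+W_2(d)\le q_1+q_2,\qquad b_2(d)>0,
\]
and either $d=\epsilon$, or $b_1(d)>0$ and $\xi(d)\ge0$.
\end{lemma}

\begin{proof}
\emph{Choice of $d$.} We have $b_2(D)=0<b_1(D)$ and $g_1\le g_2$, so $\xi(D)<0$.
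The continuous function $\min\{\xi(d),\,q_1-W_1(d)\}$ is thus negative at $D$. If
it is also negative at $\epsilon$, take $d=\epsilon$; then $\xi(d)<0$, because
$W_1(\epsilon)=0$. Otherwise, take for $d$ one of its zeros; then $\xi(d)\ge0$.
Write $b_i,W_i,\xi$ for the values at $d$, and put $\eta=\max\{\xi,0\}$. In both
cases,
\begin{equation}\label{eq:slack}
W_1\le q_1,\qquad\eta\,(q_1-W_1)=0 .
\end{equation}

\emph{The prices cross at $d$.} Let $\pi_i(x)=\pi(g_i(x),b_i)$ and
$y_i=g_i(d)b_i$. We claim that $y_1\le y_2$. If $d=\epsilon$, then $y_1=0$.
Otherwise $\xi\ge0$, and $h(y_2)/h(y_1)=(1+\xi)g_2(d)/g_1(d)\ge1$. As $b_1$ and
$b_2$ cannot both vanish, the claim also gives $b_2>0$.

Let $x\ge d$ and $\theta=g_2(x)/g_2(d)\le1$. Since $g_1/g_2$ is nonincreasing,
$g_1(x)\le\theta g_1(d)$. The two parts of Lemma~\ref{lem:price} give in turn
\[
\frac{\pi_1(x)}{\pi_1(d)}\ \ge\ \frac{h(\theta y_1)}{\theta\,h(y_1)}
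\ \ge\ \frac{h(\theta y_2)}{\theta\,h(y_2)}\ =\ \frac{\pi_2(x)}{\pi_2(d)} .
\]
For $x\le d$, we have $\theta\ge1$ and all these inequalities are reversed. Now
$(1+\xi)\pi_1(d)=\pi_2(d)$, and $\eta=\xi$ unless $I_1(d)$ is empty. Therefore
\begin{equation}\label{eq:cross}
(1+\eta)\pi_1\le\pi_2\ \text{ on }I_1(d),\qquad
(1+\eta)\pi_1\ge\pi_2\ \text{ on }I_2(d).
\end{equation}

\emph{Summing over the users.} By Lemma~\ref{lem:price}(i),
$\varphi(gP)\pi(g,b)\le P+b$ for all $P,b\ge0$. The rate constraint of user $k$
thus implies
\[
R_k\min\big\{(1+\eta)\,\pi(g_1(x_k,\bar q_K),b_1),\ \pi_2(x_k)\big\}
\le(1+\eta)\gamma_{k,1}(P_{k,1}+b_1)+\gamma_{k,2}(P_{k,2}+b_2).
\]
Sum over $k$ and let $K\to\infty$. Since $\pi(g_1(x,\bar q_K),b_1)\to\pi_1(x)$
uniformly on $X$, \eqref{eq:weak} yields
\[
\int_X\min\{(1+\eta)\pi_1,\pi_2\}\,d\mu
\le(1+\eta)(q_1+\alpha_1b_1)+q_2+\alpha_2b_2 .
\]
By \eqref{eq:cross} and \eqref{eq:total}, the left side equals
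$(1+\eta)(W_1+\alpha_1b_1)+W_2+\alpha_2b_2$. With~\eqref{eq:slack}, this gives
$W_1+W_2\le q_1+q_2$. If $b_1=0$, we finally replace $d$ by $\epsilon$, which
changes neither the $b_i$ nor the $W_i$.
\end{proof}

\subsection{Upper bound}

A \emph{plan} gives each cell a pivot-distance $d^c\in X$, a level $w^c\ge0$ and
two continuous SNR profiles $u_1^c,u_2^c:X\to(0,\infty)$, subject to
\begin{equation}\label{eq:plan}
\int_{I_i(d^c)}\frac{d\mu^c}{\varphi(u_i^c)}\le\alpha_i\quad(i=1,2),\qquad
V_1^c\le w^c .
\end{equation}
Here $g_1^c(x)=g_1(x,w^{\bar c})$, $g_2^c=g_2$, and
\[
V_i^c=\int_{I_i(d^c)}\frac{u_i^c}{g_i^c\,\varphi(u_i^c)}\,d\mu^c .
\]
The \emph{cost} of the plan is $\sum_{c,i}V_i^c$. Every configuration defines a
plan whose cost is its power~\eqref{eq:power}: take $w^c=Q_1^c$ and
$u_i^c=f^{-1}(g_i^c\,b_i^c(d^c))$, with $u_1^c=1$ in a silent cell.

\begin{lemma}\label{lem:upper}
For every plan, $\limsup_KQ\K(d^A,d^B)\le\sum_{c,i}V_i^c$.
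\end{lemma}

\begin{proof}
Fix $\tau>1$ and $0<\delta<(\tau-1)\sigma^2/\tilde\rho(D)$. Put
\[
v_1^c(x)=\tau\,u_1^c(x)\,
\frac{g_1(x,\tau w^{\bar c}+\delta)}{g_1(x,w^{\bar c})},\qquad
v_2^c(x)=\tau\,u_2^c(x).
\]
The choice of $\delta$ ensures that $v_i^c>u_i^c$ on $X$. Serve a user of Cell~$c$
with $x_k\in I_i(d^c)$ in band $i$ only, with
\[
P_{k,i}=\frac{\tau\,u_i^c(x_k)}{g_i^c(x_k)},\qquad
\gamma_{k,i}=\frac{R_k}{\varphi(v_i^c(x_k))}.
\]
By \eqref{eq:weak} and \eqref{eq:plan}, $\sum_k\gamma_{k,i}$ has a limit strictly
below $\alpha_i$, and $Q_i^{c,(K)}$ has a limit at most $\tau V_i^c$. For large
$K$, the shares therefore fit in the bands, and $Q_1^{c,(K)}\le\tau w^c+\delta$ in
both cells. Each user then has an SNR at least $v_i^c(x_k)$, and so obtains the
rate $R_k$. Hence $\limsup_KQ\K(d^A,d^B)\le\tau\sum_{c,i}V_i^c$. Let
$\tau\downarrow1$.
\end{proof}

\subsection{Proof of Part (A) and of
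Proposition~\ref{prop:simplified}}\label{app:end}

Note that $Q_T\K\le Q\K(d^A,d^B)$. The plan with $d^c=\epsilon$, $w^c=0$ and
$u_i^c=\varphi^{-1}(\bar r^c/\alpha_2)$ shows that $\limsup_KQ_T\K\le Q_0<\infty$.
We can thus choose feasible allocations along a subsequence such that
$Q_i^{c,(K)}\to q_i^c$ and $\sum_{c,i}q_i^c=\liminf_KQ_T\K$.

Apply Lemma~\ref{lem:lower} to each cell $c$, with $\bar q=q_1^{\bar c}$. Denote
the resulting values by $d^c$, $b_i^c$, $W_i^c$ and $\xi^c$. Set
\[
w^c=W_1^c,\qquad u_1^c(x)=f^{-1}\big(g_1(x,q_1^{\bar c})\,b_1^c\big),\qquad
u_2^c(x)=f^{-1}\big(g_2(x)\,b_2^c\big),
\]
with $u_1^c=1$ if $d^c=\epsilon$. These profiles were designed for the
interference $q_1^{\bar c}$, and they face only $w^{\bar c}\le q_1^{\bar c}$. So
$V_1^c\le W_1^c=w^c$ and $V_2^c=W_2^c$, and we have a plan. Moreover,
\begin{equation}\label{eq:strict}
V_1^c<W_1^c\quad\text{if }\ b_1^c>0\ \text{ and }\ W_1^{\bar c}<q_1^{\bar c},
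\end{equation}
because $g_1(x,\cdot)$ is strictly decreasing. Lemmas~\ref{lem:upper}
and~\ref{lem:lower} now give
\[
\limsup_KQ_T\K\ \le\ \sum_{c,i}V_i^c\ \le\ \sum_{c,i}W_i^c\ \le\ \sum_{c,i}q_i^c
\ =\ \liminf_KQ_T\K .
\]
All these terms are therefore equal, and $Q_T\K$ converges to
$Q_T=\sum_{c,i}W_i^c$.

Put $Q_1^c=W_1^c$, $\beta_1^c=(1+\xi^c)b_1^c$ and $\beta_2^c=b_2^c$. If
$d^c=\epsilon$, Cell~$c$ is silent. Otherwise $b_1^c>0$ and $\xi^c\ge0$. Since
$V_1^c=W_1^c$, \eqref{eq:strict} then forces $q_1^{\bar c}=Q_1^{\bar c}$, so
\eqref{eq:system} holds and Cell~$c$ is active. We have obtained a configuration
of power $Q_T$.

Finally, every configuration is a plan. Lemma~\ref{lem:upper} shows that its power
is at least $Q_T$, and that $Q\K(d^A,d^B)\to Q_T$ when its power equals $Q_T$.
This proves Part~(A) and Proposition~\ref{prop:simplified}.\hfill$\square$

\section{Proof of Propositions~\ref{prop:active}
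and~\ref{prop:counter}}\label{app:degenerate}

We use two facts. By Lemma~\ref{lem:upper}, no plan costs less than $Q_T$. By
Lemma~\ref{lem:price}(i), every plan satisfies
\begin{equation}\label{eq:dual}
V_2^c\ \ge\ \int_{I_2(d^c)}\pi(g_2(x),b)\,d\mu^c(x)-\alpha_2b
\qquad\text{for all }b\ge0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:active}]
Suppose that Cell~$A$ is silent in a configuration of power $Q_T$. Put $x_0=x_0^A$
and $\kappa=1+\tilde\rho(D)Q_1^B/\sigma^2$. We show that
\begin{equation}\label{eq:silent}
h\big(g_2(x_0)\beta_*^A\big)\le\kappa^2 .
\end{equation}
Fix $\tau>1$ and let $d\downarrow x_0$. Then $m=\mu^A(I_1(d))$ is positive and
tends to $0$, and $b_2^A(d)\to\beta_*^A$. Keep the pivot-distance and the profiles
of Cell~$B$, and set
\begin{gather*}
d^A=d,\qquad u_1^A=\varphi^{-1}(m/\alpha_1),\qquad
u_2^A=f^{-1}\big(g_2\,b_2^A(d)\big),\\
w^A=\frac{\tau\kappa m}{g_2(x_0)},\qquad w^B=Q_1^B+(\kappa-1)w^A .
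\end{gather*}
We have $V_1^B\le Q_1^B(1+\tilde\rho(D)w^A/\sigma^2)=w^B$. Since $u_1^A\to0$, we
also have $V_1^A\sim m/g_1(x_0,Q_1^B)\le\kappa m/g_2(x_0)$. So this is a plan when
$d$ is close to $x_0$.

The total power in the reused band has grown by at most
$\kappa w^A=\tau\kappa^2m/g_2(x_0)$. Apply~\eqref{eq:dual} to the original plan
with $b=b_2^A(d)$, and use~\eqref{eq:total}. The protected power of Cell~$A$ has
dropped by at least
\[
\int_{I_1(d)}\pi\big(g_2(x),b_2^A(d)\big)\,d\mu^A(x)
\ \sim\ \frac{m\,h(g_2(x_0)\beta_*^A)}{g_2(x_0)} .
\]
The cost cannot fall below $Q_T$, so \eqref{eq:silent} follows on letting
$\tau\downarrow1$.

The left side of~\eqref{eq:silent} exceeds $1$. Hence $Q_1^B>0$, and Cell~$B$ is
active. Since $Q_1^B\le Q_T\le Q_0$, \eqref{eq:silent} is impossible in case (ii).
In case (i), run the argument of Appendix~\ref{app:end} on a subsequence of
optimal allocations with $q_1^A,q_1^B>0$. One cell, say $B$, is active. As shown
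there, this forces $Q_1^A=q_1^A>0$, so $A$ is active too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
(i) Choose $M$ such that $1/g_1(x,M)>\pi(g_2(x),\beta_*^A)$ on $X$. This choice
does not involve $\bar r^B$. Consider the plan in which Cell~$A$ uses only its
protected band, and Cell~$B$ fills both of its bands at the constant SNR
$\varphi^{-1}(\bar r^B/(\alpha_1+\alpha_2))$. Since
$\varphi(u)\ge\log u+\EE{\log Z}$, it shows that
$Q_T=O(e^{\bar r^B/(\alpha_1+\alpha_2)})$ as $\bar r^B\to\infty$.

Take a configuration of power $Q_T$, and suppose that $Q_1^B\le M$. As
$\varphi(u)\le u$, Cell~$B$ carries a rate at most $Mg_2(\epsilon)$ in the reused
band. In its protected band, $\varphi(u)\le\log(1+u)$ and Jensen's inequality give
\[
\bar r^B-Mg_2(\epsilon)\le\alpha_2\log\big(1+g_2(\epsilon)Q_T/\alpha_2\big).
\]
For large $\bar r^B$, this contradicts the bound on $Q_T$. So $Q_1^B>M$.

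If Cell~$A$ were active, the choice of $M$ would give
$V_1^A>\int_{I_1(d^A)}\pi(g_2,\beta_*^A)\,d\mu^A$. Adding \eqref{eq:dual} and
using~\eqref{eq:total}, we would get
\[
V_1^A+V_2^A>\int_X\pi(g_2,\beta_*^A)\,d\mu^A-\alpha_2\beta_*^A=W_2^A(\epsilon).
\]
Making $A$ silent, with the profiles of $B$ unchanged, would then give a plan of
cost less than $Q_T$. This is impossible.

(ii) Take $Q_1^{\bar c}=0$. Let $\lambda^c$ give no mass to an interval $J$, and a
small positive mass to the left of $J$. The functions $b_1$, $b_2$ and $W_1$ are
constant on $J$. If the mass on the left is small enough, then $0<b_1<b_2$ on $J$,
and so $\xi(d)>0$ there. Let $Q_1^c$ be the value of $W_1$ on $J$. Every $d\in J$
then gives a solution of~\eqref{eq:system}.
\end{proof}

\end{document}
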